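\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsmath}

\newcommand{\sect}[1]{\vspace{1cm}\noindent{\Large\bf #1}\par\nopagebreak\vspace{0.4cm}\noindent}
\newcommand{\stmt}[1]{\par\vspace{0.4cm}{\bf #1}}
\newcommand{\fin}{\hfill$\square$\par}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\PP}{\mathbf{P}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\begin{center}
\LARGE\bf Robin functions and the exact range\\ of distortion theorems\\ for univalent mappings
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.7cm}
{\bf Abstract.} We find all systems of exponents for which a multipoint
distortion inequality of Nehari's type, written in terms of Robin functions,
holds for the conformal embeddings of a given finitely connected domain into
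bordered Riemann surfaces. For two points this adds to a theorem of Dubinin and
Vuorinen a sharp estimate in the opposite direction. For embeddings of the disk
we determine the exact region of values of the quantities in that theorem.
Allowing targets of arbitrary connectivity and genus, with an arbitrary
Dirichlet part of the boundary, gives the same region as allowing only the disk.

\sect{1 Introduction}
The Robin function is the Green function of the mixed boundary value problem
(see [DS]). Dubinin and Vuorinen [DubV, Theorem 2.1] used it to carry Nehari's
two-point inequality [Neh] over to conformal mappings between finitely connected
domains, with the boundary correspondence taken into account. Their theorem was
later extended to any number of points, with a description of the cases of
equality ([DubPr], see also [Dub1]), and a version for the Neumann function was
given in [Pr]. These theorems say that a certain matrix built from the mapping
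is semidefinite. Much more is known for univalent self-maps of the disk.
Robinson [Rob] found the relations between $|z|$, $|f(z)|$, $|f'(0)|$ and
$|f'(z)|$ when $f(0)=0$, and sharp invariant two-point estimates were proved in
[MaMin], [J], [Ro], [KrR], [Sch]. The methods of those papers are applied there
to simply connected domains. Thus two questions about the theorem of [DubV]
remain: for which exponents does an inequality of this form hold, and which
values can the quantities in it actually take?

In Section 2 we answer the first question for any domain and any number of
points, with Riemann surfaces admitted as targets (Theorem 2.1). Semidefiniteness
of the matrix of exponents is replaced by a weaker condition, which is necessary
and sufficient. Section 3 contains particular cases for plane domains. Among them
are a sharp two-sided form of the theorem of [DubV] and a description of all
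exponents that are valid for all domains at once. In Section 4 we answer the
second question for mappings of the disk into an arbitrary target (Theorem 4.1).
The proof is by symmetrization. It uses a bound for the flux of a harmonic
function through its level lines, as in the theory of circumferentially mean
valent functions [H], together with Baernstein's rearrangement technique [Ba].
Section 5 gives examples. For a fixed multiply connected domain of definition we
obtain the closed convex cone generated by the region of values, but not the
region itself; this and other remaining questions are listed in Section 6. We now
fix the notation.

A pair $(G,\Gamma)$ is called {\it admissible} if $G$ is the interior of a
compact bordered Riemann surface and $\Gamma$ is a nonempty union of finitely
many nondegenerate closed arcs of $\partial G$; whole boundary curves are allowed.
The pair is {\it plane} if $G$ has genus zero. By Koebe's theorem the plane pairs
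are, up to a conformal mapping, those of [DubV]. We write $I(u,v)$ for the
Dirichlet inner product and $\HH(G,\Gamma)$ for the space of functions in
$W^{1,2}(G)$ with zero trace on $\Gamma$. This is a Hilbert space with respect to
$I$, and the smooth functions vanishing near $\Gamma$ are dense in it.

The Robin function $g_G(w,w_0,\Gamma)$ is harmonic in $G\setminus\{w_0\}$,
vanishes on $\Gamma$, has zero normal derivative on $\partial G\setminus\Gamma$,
and in a local parameter satisfies
\[
g_G(w,w_0,\Gamma)=-\log|w-w_0|+\log r(G,\Gamma,w_0)+o(1),\qquad w\to w_0 .
\]
It is positive and symmetric. Away from the pole it agrees with an element of
$\HH(G,\Gamma)$, and
\[
I(g_G(\cdot,w_0,\Gamma),v)=2\pi v(w_0) \tag{1.1}
\]
for every $v\in\HH(G,\Gamma)$ that is smooth near $w_0$. When $\Gamma=\partial G$
we omit $\Gamma$ and obtain the Green function and the inner radius.

Throughout, $(B,\gamma)$ is a plane admissible pair. By conformal invariance we
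may take $B$ to be bounded by analytic curves. Let $f$ map $B$ conformally and
univalently into $G$. Following [DubV], put
\[
\delta(z,\zeta;B,\gamma)=e^{-g_B(z,\zeta,\gamma)},\qquad
|Df(z)|=\frac{r(B,\gamma,z)}{r(G,\Gamma,f(z))}\,|f'(z)| .
\]
The kernel
\[
K_f(z,\zeta)=g_G(f(z),f(\zeta),\Gamma)-g_B(z,\zeta,\gamma)
\]
is harmonic in each variable, and $K_f(z,z)=-\log|Df(z)|$. Let $\FF(B,\gamma)$ be
the class of all such mappings, into all admissible pairs, for which
$f(\partial B\setminus\gamma)\subset\partial G\setminus\Gamma$ in the sense of
cluster sets. For $\gamma=\partial B$ this is no restriction. The theorem of
[DubV] ($n=2$) and its $n$-point extension state that, for plane pairs and real
$t_k$,
\[
\sum_{k,l=1}^n t_kt_lK_f(z_k,z_l)\ge0\qquad\mbox{if } f\in\FF(B,\gamma), \tag{1.2}
\]
and that the opposite inequality holds if $f(\gamma)\subset\Gamma$.

We also need the Poisson kernel of the mixed problem,
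\[
P(z,\xi)=\frac1{2\pi}\,\frac{\partial g_B}{\partial n_\xi}(\xi,z,\gamma),\qquad
z\in B,\quad \xi\in\gamma^\circ ,
\]
where $n_\xi$ is the inner normal and $\gamma^\circ$ is the interior of $\gamma$
in $\partial B$. It is positive, harmonic in $z$ and continuous in $\xi$. For
$v\in W^{1,2}(B)$ there is a unique function $\Pi v$ that is $I$-orthogonal to
$\HH(B,\gamma)$ and satisfies $v-\Pi v\in\HH(B,\gamma)$. It is harmonic, and
\[
\Pi v(z)=\int_\gamma P(z,\xi)\,v(\xi)\,|d\xi| . \tag{1.3}
\]
Finally, $U$ is the unit disk and $U^\pm=\{z\in U:\pm\Im z>0\}$.

\sect{2 Multipoint distortion theorem}
Fix distinct points $z_1,\dots,z_n\in B$ and put
$\PP(\xi)=(P(z_1,\xi),\dots,P(z_n,\xi))$. Let $\CC\subset\mathbf{R}^n$ be the
closed convex cone generated by the vectors $\PP(\xi)$, $\xi\in\gamma^\circ$.

\stmt{2.1. Theorem.} {\it Let $(t_{kl})$ be a real symmetric $n\times n$ matrix.
The inequality
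\[
\prod_{k=1}^n|Df(z_k)|^{t_{kk}}\le\prod_{k<l}
\left[\frac{\delta(z_k,z_l;B,\gamma)}{\delta(f(z_k),f(z_l);G,\Gamma)}\right]^{2t_{kl}}
\tag{2.1}
\]
holds for all $f\in\FF(B,\gamma)$ if and only if
\[
\sum_{k,l=1}^n t_{kl}\,p_kp_l\ge0 \tag{2.2}
\]
for all $p\in\CC$. If {\rm(2.1)} is assumed only for mappings with plane targets,
then {\rm(2.2)} still holds for all $p=c_1\PP(\xi_1)+c_2\PP(\xi_2)$, where
$c_1,c_2\ge0$ and $\xi_1,\xi_2\in\gamma^\circ$ lie on the same boundary curve.}

\vspace{0.4cm}
Inequality (2.1) means that $\sum t_{kl}K_f(z_k,z_l)\ge0$, so (1.2) is the case
$t_{kl}=t_kt_l$. The proof uses two lemmas. For bounded linear functionals on a
Hilbert space $Y$ we write $\langle\cdot,\cdot\rangle_Y$ and $\|\cdot\|_Y$ for the
dual inner product and norm. The first lemma is a form of the orthogonal
decomposition that underlies Nehari's method.

\stmt{2.2. Lemma.} {\it Let $f\in\FF(B,\gamma)$. The functionals
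$\ell_z(v)=\Pi(v\circ f)(z)$ are bounded on $\HH(G,\Gamma)$, and}
\[
K_f(z,\zeta)=2\pi\langle\ell_z,\ell_\zeta\rangle_{\HH(G,\Gamma)},\qquad z,\zeta\in B .
\]

\stmt{Proof.} By reflection, $f$ extends conformally across
$\partial B\setminus\gamma$ and maps $\overline B\setminus\gamma$ homeomorphically
onto an open subset of $\overline G\setminus\Gamma$. For a function $v$ in $B$,
let $\widetilde v$ equal $v\circ f^{-1}$ in $f(B)$ and zero in the rest of $G$. If
$v$ is smooth and vanishes near $\gamma$, then $\widetilde v$ is smooth and
vanishes near $\Gamma$. Hence $v\mapsto\widetilde v$ is an isometry of
$\HH(B,\gamma)$ into $\HH(G,\Gamma)$. The poles cancel in
\[
e_\zeta=g_G(\cdot,f(\zeta),\Gamma)-\widetilde g_B(\cdot,\zeta,\gamma),
\]
so $e_\zeta\in\HH(G,\Gamma)$, and $e_\zeta\circ f=K_f(\cdot,\zeta)$. By (1.1),
$I(e_\zeta,\widetilde v)=0$ for smooth $v\in\HH(B,\gamma)$, and hence for all
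$v\in\HH(B,\gamma)$. Thus $\Pi$ fixes $K_f(\cdot,\zeta)$, that is,
$\ell_z(e_\zeta)=K_f(z,\zeta)$.

Now let $v\in\HH(G,\Gamma)$. Put $h=\Pi(v\circ f)$, $v_0=v\circ f-h$ and
$v_1=v-\widetilde v_0$. Then $v_1\circ f=h$, and (1.1) gives
\[
I(e_\zeta,v)=I(e_\zeta,v_1)=2\pi h(\zeta)-I(g_B(\cdot,\zeta,\gamma),h).
\]
The last term is zero. Indeed, a cut-off splits $g_B$ into an element of
$\HH(B,\gamma)$ and a compactly supported function of class $W^{1,1}$, and both
are orthogonal to $h$. So $\ell_\zeta$ is represented by $e_\zeta/2\pi$, and
$2\pi\langle\ell_z,\ell_\zeta\rangle=\ell_z(e_\zeta)=K_f(z,\zeta)$. \fin

\vspace{0.4cm}
Next take distinct points $\xi_1,\dots,\xi_N\in\gamma^\circ$ and numbers $c_j>0$,
and put $p=\sum_j c_j\PP(\xi_j)$. Let $\tau_j$ be conformal near the origin, with
$\tau_j(0)=\xi_j$ and $|\tau_j'(0)|=c_j$, and let it map the upper half-plane
locally onto $B$. For small $\varepsilon$ the arcs
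$\tau_j((-\varepsilon,\varepsilon))\subset\gamma^\circ$ have disjoint closures; we
call them {\it windows}. For $v\in W^{1,2}(B)$ write $v_j(s)=v(\tau_j(s))$,
$|s|<\varepsilon$, and $\ell_k(v)=\Pi v(z_k)$.

\stmt{2.3. Lemma.} {\it For each small $\varepsilon$ let $Y=Y(\varepsilon)$ be a
closed subspace of $W^{1,2}(B)$, with the inner product $I$, whose elements
vanish on $\gamma$ outside the windows. Suppose that $v\in Y$ implies $|v|\in Y$,
and that the functional $\ell(v)=\int_{-\varepsilon}^{\varepsilon}v_j(s)\,ds$ on
$Y$ is nonzero and does not depend on $j$. Then}
\[
\langle\ell_k,\ell_l\rangle_Y\big/\|\ell\|_Y^2\to p_kp_l,\qquad\varepsilon\to0 .
\]

\stmt{Proof.} Call a functional $\Lambda$ positive if $\Lambda(v)\ge0$ for
$v\ge0$. Its representing element is the unique minimizer of
$I(v,v)-2\Lambda(v)$, and so is nonnegative, because $|v|$ does at least as well
as $v$. Hence two positive functionals have a nonnegative inner product. Let
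$0<\eta<1$. By (1.3) and the continuity of $P$, the functionals
$\ell_k-(1-\eta)p_k\ell$ and $(1+\eta)p_k\ell-\ell_k$ are positive for small
$\varepsilon$. So are $\ell$ and $\ell_k$. Therefore
$\langle\ell_k,\ell_l\rangle_Y$ lies between $(1-\eta)^2p_kp_l\|\ell\|_Y^2$ and
$(1+\eta)^2p_kp_l\|\ell\|_Y^2$. \fin

\stmt{Proof of Theorem 2.1.} {\it Sufficiency.} We use a continuous analogue of
the fact that an $M$-matrix has a square root of the same kind [AS]. Fix a smooth
area element $dA$ on $\overline G$. Let $L$ be the self-adjoint operator in
$L^2(G,dA)$ associated with the form $I$ on $\HH(G,\Gamma)$. It is bounded below
by a positive constant, and
\[
S=L^{-1/2}=\frac2\pi\int_0^\infty(L+s^2)^{-1}\,ds
\]
is an isometry of $L^2$ onto $\HH(G,\Gamma)$. The function $(L+s^2)^{-1}\varphi$
is the unique minimizer of $I(v,v)+\int(s^2v^2-2v\varphi)\,dA$. As above, it is
nonnegative when $\varphi\ge0$. Thus $S$ preserves positivity.

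Define $p_k\in L^2$ by $\ell_{z_k}(S\varphi)=\int p_k\varphi\,dA$. Lemma 2.2 gives
\[
K_f(z_k,z_l)=2\pi\int_G p_k(w)\,p_l(w)\,dA(w). \tag{2.3}
\]
If $\varphi\ge0$, then $v=(S\varphi)\circ f\ge0$, and by (1.3)
\[
\int_G (p_1,\dots,p_n)\,\varphi\,dA=\int_\gamma\PP(\xi)\,v(\xi)\,|d\xi|\in\CC .
\]
Taking for $\varphi$ the indicator functions of small disks, we see that
$(p_1(w),\dots,p_n(w))\in\CC$ almost everywhere. Now (2.1) follows from (2.2) and
(2.3).

{\it Necessity.} The vectors $p=\sum_j c_j\PP(\xi_j)$ are dense in $\CC$, so we
fix one of them and the corresponding windows. Divide $(0,\varepsilon)$ into
$2\nu$ equal intervals. For $s$ in the odd-numbered intervals glue $\tau_j(s)$ to
$\tau_j(-s)$. For $s$ in the even-numbered intervals glue $\tau_j(s)$ to
$\tau_{j+1}(-s)$, where $j$ is taken modulo $N$.

In the local parameters each gluing map is $s\mapsto-s$, so the conformal
structure extends across the glued arcs. At an end of a glued arc some number $d$
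of half-disks are joined in a cycle or in a chain. There a power with exponent
$2/d$ or $1/d$ gives an interior or a boundary chart. We obtain a compact
bordered surface $\overline G_\nu$. Let $\Gamma_\nu$ be the image of the part of
$\gamma$ outside the windows. Then $(G_\nu,\Gamma_\nu)$ is admissible, and the
inclusion $B\to G_\nu$ belongs to $\FF(B,\gamma)$. Finite sets are removable for
$W^{1,2}$. Hence $\HH(G_\nu,\Gamma_\nu)$ is the space $Y_\nu$ of all
$v\in W^{1,2}(B)$ that vanish on $\gamma$ outside the windows and have equal
traces on glued arcs. By (2.1) and Lemma 2.2,
\[
\sum t_{kl}\langle\ell_k,\ell_l\rangle_{Y_\nu}\ge0 . \tag{2.4}
\]

Let $Y$ consist of the functions that vanish on $\gamma$ outside the windows and
for which $v_1=\dots=v_N$ is an even function. Clearly $Y\subset Y_\nu$. Suppose
that $v^\nu\in Y_\nu$ converge weakly to $v$ along a subsequence. Then the traces
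converge in $L^2$, while the indicator functions of the odd and of the even
intervals converge weakly to $1/2$. It follows that
$v_j(s)=v_j(-s)=v_{j+1}(-s)$ almost everywhere on $(0,\varepsilon)$, so $v\in Y$.

Let $\Lambda$ be a bounded functional on $W^{1,2}(B)$. Applying the last remark
to unit vectors of $Y_\nu$ at which $\Lambda$ attains its norm, we get
$\|\Lambda\|_{Y_\nu}\to\|\Lambda\|_Y$. By polarization, (2.4) holds with $Y$ in
place of $Y_\nu$. The space $Y$ satisfies the hypotheses of Lemma 2.3, and letting
$\varepsilon\to0$ gives (2.2).

Finally, let $N=2$ and let $\xi_1,\xi_2$ lie on the same boundary curve. This time
glue $\tau_1(s)$ to $\tau_2(-s)$ for all $|s|<\varepsilon$. The Euler
characteristic decreases by one and the number of boundary curves increases by
one, so the genus remains zero. The space $\HH(G,\Gamma)$ is now given by the
condition $v_1(s)=v_2(-s)$, and Lemma 2.3 applies to it directly. This gives (2.2)
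for $p=c_1\PP(\xi_1)+c_2\PP(\xi_2)$. The cases $c_1c_2=0$ and $\xi_1=\xi_2$ follow
by continuity. \fin

\sect{3 Particular cases}
We begin with two points. Put
\[
m=\inf_{\xi\in\gamma^\circ}\frac{P(z_1,\xi)}{P(z_2,\xi)},\qquad
M=\sup_{\xi\in\gamma^\circ}\frac{P(z_1,\xi)}{P(z_2,\xi)} .
\]
Harnack's inequality gives $0<m\le M<\infty$. In fact $m<M$, since otherwise
$g_B(\cdot,z_1,\gamma)-m\,g_B(\cdot,z_2,\gamma)$ would have zero Cauchy data on
$\gamma^\circ$ and would vanish identically.

\stmt{3.1. Corollary.} {\it For every $f\in\FF(B,\gamma)$,
\[
|Df(z_1)|\,|Df(z_2)|^{mM}\ge
\left[\frac{\delta(f(z_1),f(z_2);G,\Gamma)}{\delta(z_1,z_2;B,\gamma)}\right]^{m+M}.
\tag{3.1}
\]
The exponent $m+M$ cannot be decreased, even for plane targets. For $n=2$,
inequality {\rm(2.1)} holds in $\FF(B,\gamma)$ if and only if
\[
t_{11}q^2+2t_{12}q+t_{22}\ge0\qquad\mbox{for } m\le q\le M . \tag{3.2}
\]
Every such inequality is obtained by combining one inequality {\rm(1.2)} with a
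nonnegative power of {\rm(3.1)}. If $\gamma$ lies on one boundary curve, in
particular if $B$ is simply connected, then {\rm(3.2)} is necessary already for
plane targets.}

\stmt{Proof.} Here $\CC=\{p:\ mp_2\le p_1\le Mp_2\}$, so (2.2) becomes (3.2). The
polynomial $(M-q)(q-m)$ gives (3.1). By the Markov--Luk\'acs theorem, a quadratic
polynomial that is nonnegative on $[m,M]$ has the form
$(t_1q+t_2)^2+c(M-q)(q-m)$ with $c\ge0$.

For plane targets we use the last part of Theorem 2.1. It shows that the
inequality in (3.2) is always necessary at $q=M$, and this forces the exponent in
(3.1) to be at least $m+M$. If $\gamma$ lies on one curve, the vectors
$c_1\PP(\xi_1)+c_2\PP(\xi_2)$ are dense in $\CC$. \fin

\vspace{0.4cm}
Together, (1.2) and (3.1) give the two-sided estimate
\[
\frac{K_f(z_1,z_1)+mMK_f(z_2,z_2)}{m+M}\le K_f(z_1,z_2)\le
\sqrt{K_f(z_1,z_1)K_f(z_2,z_2)} .
\]

We next ask for inequalities that need no information about the domain. A
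symmetric matrix is called {\it copositive} if its quadratic form is nonnegative
on all vectors with nonnegative entries.

\stmt{3.2. Corollary.} {\it Inequality {\rm(2.1)} holds for all plane pairs
$(B,\gamma)$, $(G,\Gamma)$, all $f\in\FF(B,\gamma)$ and all distinct points $z_k$
if and only if $(t_{kl})$ is copositive. On the other hand, if the inequality
opposite to {\rm(2.1)} holds for all plane pairs, all points and all $f$ with
$f(\gamma)\subset\Gamma$, then $(t_{kl})$ is positive semidefinite.}

\stmt{Proof.} Copositivity is sufficient because the vectors in $\CC$ have
nonnegative entries. For the converse take $B=U$ and $\gamma=\partial U$. The
function $P(z,1)$ takes each positive value on a horocycle. Hence $\PP(1)$ can be
any vector with positive entries, and the last part of Theorem 2.1 applies.

For the second assertion let $G=U$, $B=U\setminus[-\varepsilon,\varepsilon]$,
$\Gamma=\gamma=\partial U$, and let $f$ be the identity. Splitting the Robin
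functions into even and odd parts, we find for $z,\zeta\in U^+$ that
\[
K_f(z,\zeta)=K_f(\bar z,\bar\zeta)=-K_f(z,\bar\zeta)
=-\tfrac12\big[g_{U^+}(z,\zeta,\Gamma_\varepsilon)-g_{U^+}(z,\zeta)\big],
\]
where $\Gamma_\varepsilon=\partial U^+\setminus(-\varepsilon,\varepsilon)$. The
bracket is the kernel of the identity map of $(U^+,\partial U^+)$ into
$(U^+,\Gamma_\varepsilon)$. The Poisson kernel of $U^+$ at the origin is a
multiple of $h(z)=(|z|^{-2}-1)\Im z$. So Lemmas 2.2 and 2.3, with $N=1$ and
$Y=\HH(U^+,\Gamma_\varepsilon)$, give for nonreal $z_k\in U$
\[
K_f(z_k,z_l)=-c_\varepsilon\big(h(z_k)h(z_l)+o(1)\big),\qquad c_\varepsilon>0,
\quad\varepsilon\to0 .
\]
The numbers $h(z_k)$ can be any nonzero reals, and the assertion follows. \fin

\vspace{0.4cm}
Thus the half of the theorem of [DubV] that assumes $f(\gamma)\subset\Gamma$
admits no further exponents valid for all domains, whereas the other half does.
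For $n\le4$ every copositive matrix is the sum of a positive semidefinite matrix
and a matrix with nonnegative entries [Di]. The inequalities of Corollary 3.2 then
follow from (1.2) and the Schwarz-type inequality $K_f\ge0$ [DubV, Corollary 5.1].
For $n\ge5$ this is no longer so. Horn's form
$(\sum p_k)^2-4\sum p_kp_{k+1}$ in five variables is copositive but is not such a
sum [HN]. It gives the following inequality.

\stmt{3.3. Corollary.} {\it Let $f\in\FF(B,\gamma)$, let $z_1,\dots,z_5\in B$ be
distinct, and put
$\Delta_{k,l}=\delta(f(z_k),f(z_l);G,\Gamma)/\delta(z_k,z_l;B,\gamma)$. Then, with
indices taken modulo $5$,}
\[
\prod_{k=1}^5|Df(z_k)|\le\prod_{k=1}^5
\left(\frac{\Delta_{k,k+1}}{\Delta_{k,k+2}}\right)^2 .
\]

\sect{4 The region of values for mappings of the disk}
Now let $B=U$ and $\gamma=\partial U$. For a univalent mapping $f:U\to G$ and
distinct points $z_1,z_2\in U$ put $w_j=f(z_j)$ and
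\begin{gather*}
a=g_U(z_1,z_2),\qquad b=g_G(w_1,w_2,\Gamma),\\
x=-\log|Df(z_1)|,\qquad y=-\log|Df(z_2)| .
\end{gather*}
These are all the quantities that occur in the theorem of [DubV]. For
$\lambda,s>0$ define
\[
\psi_\lambda(s)=\min\{q+\lambda^2/q:\ \tanh(s/2)\le q\le\coth(s/2)\}.
\]

\stmt{4.1. Theorem.} {\it For every admissible pair $(G,\Gamma)$ and every
conformal univalent mapping $f:U\to G$ we have $b\ge a$,
\[
x+y\le2\log\frac{\sinh b}{\sinh a}, \tag{4.1}
\]
and
\[
x+\lambda^2y\ge\int_a^b\psi_\lambda(s)\,ds\qquad\mbox{for all }\lambda>0 . \tag{4.2}
\]
Conversely, all numbers $0<a\le b$, $x$, $y$ satisfying {\rm(4.1)} and {\rm(4.2)}
arise from some univalent mapping, and one may take $G=U$, $\Gamma=\partial U$.}

\vspace{0.4cm}
The integral is elementary. For $\lambda>1$ it equals
\[
2\lambda(c-a)+2\log\frac{\sinh(b/2)}{\sinh(c/2)}
+2\lambda^2\log\frac{\cosh(b/2)}{\cosh(c/2)},
\]
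where $c$ is the point of $[a,b]$ nearest to $\log\frac{\lambda+1}{\lambda-1}$.
Also $\psi_1=2$ and $\psi_\lambda=\lambda^2\psi_{1/\lambda}$. Inequality (1.2)
with $t_1=1$, $t_2=-\lambda$ reads $x+\lambda^2y\ge2\lambda(b-a)$. Since
$\psi_\lambda\ge2\lambda$, (4.2) contains it, and is strictly stronger when $a<b$
and $\lambda\notin[\tanh(b/2),\coth(b/2)]$.

We first treat the case $G=U$. It is essentially Robinson's theorem [Rob], and we
include a proof in the form needed here.

\stmt{4.2. Lemma.} {\it Theorem {\rm4.1} is true for $G=U$,
$\Gamma=\partial U$.}

\stmt{Proof.} We may assume that $z_1=w_1=0$ and $f'(0)>0$. For measurable
$\kappa$ with $|\kappa|=1$, the solutions $w(\cdot,t)$ of Loewner's equation
\[
\frac{\partial w}{\partial t}=-w\,\frac{\kappa(t)+w}{\kappa(t)-w},\qquad w(z,0)=z,
\]
are univalent self-maps of $U$, and they are dense among all such maps with our
normalization ([L], [P, Ch.~6]). Along $w=w(z_2,t)$ put $s=-\log|w|$ and
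$1/q=\Re\frac{\kappa+w}{\kappa-w}$. Then $\tanh(s/2)\le q\le\coth(s/2)$, and
differentiation gives $\dot s=1/q$, $\dot x=1$, $\dot y=1/q^2$. Hence
\[
x=\int_a^b q(s)\,ds,\qquad y=\int_a^b\frac{ds}{q(s)} . \tag{4.3}
\]
Since $q+1/q\le2\coth s$, this yields (4.1) and (4.2).

Every measurable function $q(s)$ within these bounds occurs. Indeed, $q$
determines $|w|$ as a function of $t=\int_a^s q$, and then the angle in $[0,\pi]$
from $w$ to $\kappa$. After that, $\arg w$ is found by integration. By the
Lyapunov--Aumann theorem [Au], the pairs (4.3) form a compact convex set with
support function $\int_a^b\max_q(c_1q+c_2/q)\,ds$.

It remains to derive the supporting inequalities of this set from (4.1) and
(4.2). For $c_1,c_2<0$ they are exactly (4.2). Let $c_1\ge\max(c_2,0)$. Letting
$\lambda\to\infty$ in (4.2) gives $y\ge\int_a^b\tanh(s/2)\,ds$, and so
\[
c_1x+c_2y=c_1(x+y)-(c_1-c_2)y\le\int_a^b\Big(c_1\coth\frac s2+c_2\tanh\frac s2\Big)ds .
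\]
This is the required inequality. The case $c_2\ge\max(c_1,0)$ is symmetric. \fin

\vspace{0.4cm}
For disjoint simply connected domains $D_1\ni w_1$ and $D_2\ni w_2$ in $G$ put
\[
R_\lambda(G;D_1,D_2)=\log\frac{r(G,\Gamma,w_1)}{r(D_1,w_1)}
+\lambda^2\log\frac{r(G,\Gamma,w_2)}{r(D_2,w_2)} .
\]
The next lemma expresses in terms of $\psi_\lambda$ the solution of a classical
problem on nonoverlapping domains.

\stmt{4.3. Lemma.} {\it If $G=U$, $\Gamma=\partial U$ and $g_U(w_1,w_2)=b$, then}
\[
\inf_{D_1,D_2}R_\lambda(U;D_1,D_2)=\int_0^b\psi_\lambda(s)\,ds .
\]

\stmt{Proof.} For the lower bound we may assume that $D_1,D_2$ are smooth Jordan
domains with disjoint closures in $U$. Join them by a thin channel to get a simply
connected domain $D\subset U$ with $a=g_D(w_1,w_2)$ arbitrarily small. Since
$r(D,w_j)\ge r(D_j,w_j)$, Lemma 4.2 applied to the Riemann mapping onto $D$ gives
$R_\lambda\ge\int_a^b\psi_\lambda$.

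Conversely, for small $a$ choose $f:U\to U$ with equality in (4.2), normalized so
that $z_2=-z_1$ and $f(z_j)=w_j$. Let $D_j$ be the images of the two half-disks
centered symmetrically about $z_j$. The Green functions of these half-disks are
$\pm(g_U(\cdot,z_1)-g_U(\cdot,z_2))$. Hence
$R_\lambda=\int_a^b\psi_\lambda+(1+\lambda^2)a$. Let $a\to0$ in both
estimates. \fin

\vspace{0.4cm}
We return to an arbitrary pair $(G,\Gamma)$ and put
\[
q=\coth(b/2),\qquad u=g_G(\cdot,w_1,\Gamma)-q\,g_G(\cdot,w_2,\Gamma).
\]
The target will enter the main argument only through the following lemma.

\stmt{4.4. Lemma.} {\it Let $f_j$ be finitely many conformal embeddings of a
neighborhood of $\overline U$ into $G$. Suppose that the sets $f_j(\overline U)$
are disjoint and that $w_1,w_2\in\bigcup f_j(U)$. Put $u_j=u\circ f_j$. Then
\[
\sum_j\int_{|z|=1}\chi(u_j)\,\frac{\partial u_j}{\partial r}\,d\theta\le0 \tag{4.4}
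\]
if $\chi$ is one of the functions $\mathbf{1}_{(s,\infty)}$ with $s>0$,
$-\mathbf{1}_{(-\infty,s]}$ with $s<0$, or $t\mapsto\min(t,0)$.}

\stmt{Proof.} First let $\chi$ be smooth and nondecreasing, with $\chi(0)=0$ and
$\chi'$ bounded. Choose $v\in\HH(G,\Gamma)$ equal to $\chi(u)$ outside the disks
$f_j(U)$ and to zero near $w_1$ and $w_2$. By (1.1), $I(u,v)=0$. By Green's
formula the disks contribute to $I(u,v)$ the left side of (4.4). The rest of $G$
contributes $\iint\chi'(u)|\nabla u|^2\ge0$. The listed functions are locally
bounded pointwise limits of such $\chi$. \fin

\vspace{0.4cm}
Let $h$ be harmonic in a neighborhood of $\overline U$, and let $\phi(\theta)$ be
either $h(e^{i\theta})$ or $\max(h(e^{i\theta}),0)$. Let $\phi^*$ be the even
function on $[-\pi,\pi]$ that is nonincreasing on $[0,\pi]$ and equimeasurable
with $\phi$. Denote by $H$ the regular function in $U$ that is real on the real
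axis and satisfies $\Re H(e^{i\theta})=\phi^*(\theta)$. Since $\phi^*$ is
Lipschitz, $H$ is continuous in $\overline U$. Put
\[
E(s)=\{\theta:\phi(\theta)>s\},\qquad\theta(s)=|E(s)|/2 .
\]

\stmt{4.5. Lemma} (cf.\ [Ba]). {\it For all real $s$ in the first case, and for
$s>0$ in the second,}
\[
2\Im H(e^{i\theta(s)})\le\int_{E(s)}\frac{\partial h}{\partial r}(e^{i\theta})\,d\theta .
\]

\stmt{Proof.} The rearrangement inequality on the circle [BT] states that
$\iint\phi_1(\theta)k(\theta-\theta')\phi_2(\theta')\,d\theta\,d\theta'$ does not
decrease when $\phi_1,\phi_2$ are replaced by $\phi_1^*,\phi_2^*$, provided that
the periodic kernel $k$ is even and nonincreasing on $[0,\pi]$. The function $h$
does not exceed the Poisson integral of $\phi$. Hence
\[
\int_{E(s)}h(re^{i\theta})\,d\theta\le
\int_{-\theta(s)}^{\theta(s)}\Re H(re^{i\theta})\,d\theta,\qquad 0<r\le1,
\]
with equality for $r=1$. By the Cauchy--Riemann equations the derivative of the
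right side in $r$ is $(2/r)\Im H(re^{i\theta(s)})$. Compare the left derivatives
of the two sides at $r=1$. \fin

\vspace{0.4cm}
We shall use the argument principle in the following form. Let $W$ be regular in
a half-disk and continuous up to its boundary, except at one or two points of the
diameter where $\Re W$ tends to $+\infty$ or $-\infty$. Let $\Im W$ be constant on
each of the segments into which these points divide the diameter, and let $\Re W$
be monotone on the semicircle. For all but countably many $s$, the image of each
of these boundary pieces meets the line $\Re\omega=s$ in at most one point. Its
net number of crossings is $0$ or $\pm1$, and is determined by the values of
$\Re W$ at its ends.

Suppose that for these $s$ the positively oriented boundary has one net crossing
from left to right, at a height $\alpha(s)$, and one from right to left, at a
height $\beta(s)$. We also allow no crossings, with $\alpha(s)=\beta(s)$. With
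finitely many exceptional $\tau$, the number of preimages of $s+i\tau$ is the
winding number. It equals $1$ for $\alpha<\tau<\beta$, $-1$ for
$\beta<\tau<\alpha$, and $0$ otherwise. Since it cannot be negative and $W$ is an
open mapping, we conclude:

\vspace{0.2cm}\noindent
$(*)$ {\it $W$ is univalent, $\alpha(s)\le\beta(s)$, and the image of the
half-disk meets the line $\Re\omega=s$ only in the interval
$\alpha(s)<\Im\omega<\beta(s)$.}

\stmt{Proof of Theorem 4.1.} The converse assertion is part of Lemma 4.2, and
$b\ge a$ follows from (2.3). We prove (4.1) and (4.2) by comparison with the disk.

{\it Step 1. The model.} For $0<\sigma<1$ define in $U^+$
\[
\Phi_\sigma(z)=q\log z+\log\frac{1-\sigma z}{\sigma-z},
\]
taking the branch that is real on $(0,\sigma)$. Then
$\Re\Phi_\sigma=g_U(\cdot,\sigma)-q\,g_U(\cdot,0)$. The imaginary part equals
$q\pi$, $0$ and $\pi$ on $(-1,0)$, $(0,\sigma)$ and $(\sigma,1)$ respectively. Put
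$\rho=e^{-b}$. Then $q=(1+\rho)/(1-\rho)$, and
\[
\Phi_\rho'(z)=\frac{q\rho\,(1-z)^2}{z(\rho-z)(1-\rho z)} .
\]
So each of the three segments and the semicircle is mapped monotonically onto a
line, a ray or a segment. It follows that $\Phi_\rho$ maps $U^+$ conformally onto
\[
\Omega=\{0<\Im\omega<\pi\}\cup\{\Re\omega<0,\ 0<\Im\omega<q\pi\}.
\]
The semicircle goes to $[i\pi,iq\pi]$, and the diameter goes to the horizontal
sides of $\Omega$.

{\it Step 2. Proof of {\rm(4.1)}.} We may assume that $z_2=0$ and
$z_1=\sigma=e^{-a}$. We may also assume that $f$ is univalent in a neighborhood of
$\overline U$: otherwise replace $f(z)$ by $f(\eta z)$ and $z_1$ by $z_1/\eta$,
and let $\eta\to1$ at the end. Then $u\circ f=\Re\Phi_\sigma+h$, where
$h=K_f(\cdot,\sigma)-qK_f(\cdot,0)$ is harmonic in a neighborhood of
$\overline U$, and
\[
h(\sigma)=x-q(b-a),\qquad h(0)=b-a-qy . \tag{4.5}
\]
Take $\phi(\theta)=h(e^{i\theta})$, form the function $H$ of Lemma 4.5, and put
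$W=\Phi_\sigma+H$. On the semicircle $\Re W=\phi^*$ and
\[
\Im W(e^{i\theta})=\pi+\int_0^\theta(q-k(t))\,dt+\Im H(e^{i\theta}),\qquad
k(t)=\frac{1-\sigma^2}{|e^{it}-\sigma|^2}.
\]
Statement $(*)$ applies with $\alpha(s)=0$ and $\beta(s)=\Im W(e^{i\theta(s)})$.
This includes $s>\max\phi$ and $s<\min\phi$, where $\beta=\pi$ and $\beta=q\pi$
respectively. Since $k$ is even and decreasing on $[0,\pi]$, we have
$\int_{E(s)}k\le\int_{-\theta(s)}^{\theta(s)}k$. Together with Lemma 4.5 this gives
\[
2(\beta(s)-\pi)\le\int_{E(s)}\Big(q-k+\frac{\partial h}{\partial r}\Big)d\theta
=\int_{E(s)}\frac{\partial(u\circ f)}{\partial r}\,d\theta .
\]
For $s>0$ the last integral is at most $0$, by Lemma 4.4. For $s<0$ it is at most
the integral over the whole circle, by the same lemma, and that integral equals
$2\pi(q-1)$. Thus $\beta(s)\le\pi$ for $s>0$ and $\beta(s)\le q\pi$ for $s<0$.
Since $W(U^+)$ is open, $W(U^+)\subset\Omega$.

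Therefore $F=\Phi_\rho^{-1}\circ W$ maps $U^+$ into itself. The functions
$e^{-W}$ and $e^{W/q}$ are regular and have simple zeros at $\sigma$ and $0$
respectively. The same is true of $e^{-\Phi_\rho}$ and $e^{\Phi_\rho/q}$ at $\rho$
and $0$. So $F$ is regular near $\sigma$ and $0$ and real on the real axis there,
with $F(\sigma)=\rho$, $F(0)=0$ and positive derivatives at these points. Put
\[
x^*=\log\frac{1-\rho^2}{(1-\sigma^2)F'(\sigma)},\qquad y^*=-\log F'(0).
\]
The identity $\Re W=\Re\Phi_\rho\circ F$ shows that (4.5) holds with $H,x^*,y^*$
in place of $h,x,y$. But $H(0)=h(0)$, and $H(\sigma)\ge h(\sigma)$ because
$\int k\phi^*\ge\int k\phi$. Hence $y^*=y$ and $x^*\ge x$.

If a holomorphic self-map $\Psi$ of the upper half-plane is regular and real near
two real points $\zeta_1,\zeta_2$, then the boundary form of Pick's inequality
gives
\[
\Psi'(\zeta_1)\Psi'(\zeta_2)\ge
\left(\frac{\Psi(\zeta_1)-\Psi(\zeta_2)}{\zeta_1-\zeta_2}\right)^2 .
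\]
Apply this to $J\circ F\circ J^{-1}$, where $J(z)=((1+z)/(1-z))^2$. Since
$J'(0)J'(t)/(J(t)-J(0))^2=(1-t^2)/t^2$, we obtain
\[
F'(0)F'(\sigma)\,\frac{1-\rho^2}{\rho^2}\ge\frac{1-\sigma^2}{\sigma^2}.
\]
This says that $x^*+y^*\le2\log(\sinh b/\sinh a)$, and (4.1) follows.

{\it Step 3. Proof of {\rm(4.2)}.} If $1/q\le\lambda\le q$, then
$\psi_\lambda=2\lambda$ on $[a,b]$, and (4.2) follows from Theorem 2.1. The case
$\lambda<1/q$ reduces to the case $\lambda>q$ by interchanging the points. So let
$\lambda>q$. It suffices to show that
\[
R_\lambda(G;D_1,D_2)\ge\int_0^b\psi_\lambda(s)\,ds \tag{4.6}
\]
for all disjoint simply connected domains $D_j\ni w_j$ in $f(U)$. Indeed, for
disjoint simply connected $B_j\ni z_j$ in $U$ we have
\[
R_\lambda(G;f(B_1),f(B_2))=x+\lambda^2y+R_\lambda(U;B_1,B_2),
\]
and the infimum of the last term is $\int_0^a\psi_\lambda$ by Lemma 4.3.

After slightly shrinking $D_j$, we may write $D_j=f_j(U)$ with $f_j(0)=w_j$ and
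$f_j$ as in Lemma 4.4. Then
\[
u\circ f_1=-\log|z|+h_1,\qquad u\circ f_2=q\log|z|+h_2,
\]
where $h_1,h_2$ are harmonic in a neighborhood of $\overline U$. Put
$\mu=\lambda^2/q$, so that $\mu>q$. Evaluating $h_j$ at the origin gives
\[
R_\lambda(G;D_1,D_2)=h_1(0)-\mu h_2(0)+(q+\mu)b . \tag{4.7}
\]

Apply Lemma 4.4 with $\chi(t)=\min(t,0)$, and note that
\[
\int_{|z|=1}\chi(h_j)\,\frac{\partial h_j}{\partial r}\,d\theta
=\iint_{\{h_j<0\}}|\nabla h_j|^2\ge0 .
\]
For the negative parts $h_j^-=\max(-h_j,0)$ on the circle we get
$\int h_1^-\le q\int h_2^-\le\mu\int h_2^-$. Let $H_j$, $E_j$, $\theta_j$
correspond as in Lemma 4.5 to $\phi_j=\max(h_j,0)$. By the mean value theorem the
last inequality gives
\[
h_1(0)-\mu h_2(0)\ge H_1(0)-\mu H_2(0). \tag{4.8}
\]

Define $W_1=-\log z+H_1$ in $U^-$ and $W_2=q\log z+H_2$ in $U^+$, with principal
branches. Statement $(*)$ applies to both functions, with
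\begin{align*}
W_1:&\quad\alpha_1(s)=\theta_1(s)-\Im H_1(e^{i\theta_1(s)}), &&\beta_1(s)=\pi;\\
W_2:&\quad\alpha_2(s)=0, &&\beta_2(s)=q\theta_2(s)+\Im H_2(e^{i\theta_2(s)}).
\end{align*}
For $s<0$ we have $\theta_j(s)=\pi$, so $\alpha_1=\pi$ and $\beta_2=q\pi$. For
$s>0$, Lemmas 4.5 and 4.4 give
\[
2(\beta_2-\alpha_1)\le\int_{E_1(s)}\Big(\frac{\partial h_1}{\partial r}-1\Big)d\theta
+\int_{E_2(s)}\Big(\frac{\partial h_2}{\partial r}+q\Big)d\theta\le0 .
\]
Hence $0\le\beta_2\le\alpha_1\le\pi$ for all but countably many $s>0$. It follows
that $W_1$ and $W_2$ are univalent, that their images are disjoint subsets of
$\Omega$, and that the image of $W_1$ lies in the half-plane $\Re\omega>0$.

On the diameter, $W_1$ takes values in $\overline\Omega$ with $\Re W_1\ge0$ and
$\Im W_1\in\{0,\pi\}$, while $W_2$ takes values in $\overline\Omega$ with
$\Im W_2\in\{0,q\pi\}$. All these values lie on the horizontal sides of $\Omega$.
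So the functions $F_j=\Phi_\rho^{-1}\circ W_j$ have real boundary values on
$(-1,1)$. By reflection they extend to regular maps $F_j:U\to U$, with
$F_1(0)=\rho$ and $F_2(0)=0$. Off the real axis they are injective and have
disjoint images. Being open mappings, they have these properties in all of $U$.

We have $\Re W_j=\Re\Phi_\rho\circ F_j$ and $g_U(\rho,0)=b$. So (4.7) holds in the
disk for the domains $F_j(U)$, with $\Re H_j$ in place of $h_j$. By (4.8) and
Lemma 4.3,
\[
R_\lambda(G;D_1,D_2)\ge R_\lambda(U;F_1(U),F_2(U))\ge\int_0^b\psi_\lambda(s)\,ds .
\]
This is (4.6). \fin

\sect{5 Examples}
The two parts of Theorem 4.1 together give a transfer principle.

\stmt{5.1. Corollary.} {\it Let $(G,\Gamma)$ be an admissible pair, or let $G$ be
any Riemann surface with a Green function, used in place of the Robin function.
For every univalent $f:U\to G$ and all distinct $z_1,z_2\in U$ there is a
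univalent $F:U\to U$ such that $|DF(z_j)|=|Df(z_j)|$, $j=1,2$, and}
\[
g_U(F(z_1),F(z_2))=g_G(f(z_1),f(z_2),\Gamma).
\]

\stmt{Proof.} Only the case of a general surface needs comment. Apply Theorem 4.1
to $f(\eta z)$, $\eta<1$, and to a regular exhaustion of $G$. Inequalities (4.1)
and (4.2) are preserved in the limit. \fin

\vspace{0.4cm}
Thus every two-point distortion theorem for bounded univalent functions that
involves only $a,b,x,y$, such as those of [MaMin] and [J], holds for all targets.
One only has to replace the pseudohyperbolic distance of the image points by
$\delta$. For instance, for a univalent mapping of the disk into any plane domain
$G$ with a Green function,
\[
\frac{\sinh^2 g_U(z_1,z_2)}{\sinh^2 g_G(w_1,w_2)}\le
\prod_{j=1}^2\frac{(1-|z_j|^2)|f'(z_j)|}{r(G,w_j)}\le
\frac{e^{2g_U(z_1,z_2)}}{e^{2g_G(w_1,w_2)}} .
\]
The right inequality is a case of (1.2), and the left one is (4.1).

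\stmt{5.2. Example.} Theorem 4.1 allows any target, but the disk as the domain of
definition cannot be replaced by a doubly connected domain. Fix $w_1,w_2\in U$
with $g_U(w_1,w_2)=b$, and take any $q>\coth(b/2)$. The function
$u=g_U(\cdot,w_1)-q\,g_U(\cdot,w_2)$ is negative near $\partial U$, and the sets
$\{u>0\}$ and $\{u<0\}$ are connected. So its zero set in $U$ is a Jordan curve
separating $w_1$ from $w_2$.

Let $B$ be the disk $U$ slit along an arc of this curve, let $\gamma=\partial B$,
and let $f:B\to U$ be the inclusion. As the arc grows, $a=g_B(w_1,w_2)$ takes all
values in $(0,b)$. Also $u=g_B(\cdot,w_1)-q\,g_B(\cdot,w_2)$, and therefore
\[
x=q(b-a),\qquad y=(b-a)/q .
\]
For large $q$ both (4.1) and (4.2) fail. In fact no upper bound for $x$ in terms
of $a$ and $b$ exists, so an estimate such as (3.1) has to involve further
invariants of $B$.

\stmt{5.3. Example.} Let $B=\{z:0<\Im z<\pi/2\}$, let $\gamma$ be the upper side
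of the strip, and let $z_j=i\eta_j$, $0<\eta_1<\eta_2<\pi/2$. Reflection in the
real axis gives
\[
P(i\eta,\,s+i\pi/2)=\frac1\pi\,\frac{\cos\eta\,\cosh s}{\cosh^2s-\sin^2\eta},
\]
so $M=1/m=\cos\eta_1/\cos\eta_2$. For $f\in\FF(B,\gamma)$ write
$\Delta=\delta(f(z_1),f(z_2);G,\Gamma)/\delta(z_1,z_2;B,\gamma)$. Then
\[
\Delta^{\frac{\cos\eta_1}{\cos\eta_2}+\frac{\cos\eta_2}{\cos\eta_1}}
\le|Df(z_1)\,Df(z_2)|\le\Delta^2 .
\]
By Corollary 3.1 both exponents are best possible for plane targets.

\sect{6 Open problems}
{\bf 6.1.} Find the exact region of values of $(b,x,y)$ when $B$ is an annulus, or
when $B=U$ and $\gamma$ is a proper arc. Corollary 3.1 determines only the closed
convex cone generated by the points $(b-a,x,y)$.

\vspace{0.4cm}\noindent
{\bf 6.2.} For a fixed configuration $(B,\gamma,z_1,\dots,z_n)$, describe the
exponents for which (2.1) holds for all plane targets. We have done this only when
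$n=2$ and $\gamma$ lies on one boundary curve. In other cases plane targets may
satisfy further inequalities.

\vspace{0.4cm}\noindent
{\bf 6.3.} Find the analogue of Theorem 2.1 for a fixed pair $(B,\gamma)$ and
mappings with $f(\gamma)\subset\Gamma$. Corollary 3.2 covers only the exponents
that are valid for all pairs.

\vspace{1cm}
\noindent{\large\bf References}

\vspace{0.4cm}
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

[AS]\quad\textsc{G. Alefeld and N. Schneider}: {\it On square roots of
$M$-matrices}, Linear Algebra Appl. {\bf 42} (1982), 119--132.

[Au]\quad\textsc{R. J. Aumann}: {\it Integrals of set-valued functions},
J. Math. Anal. Appl. {\bf 12} (1965), 1--12.

[Ba]\quad\textsc{A. Baernstein II}: {\it Integral means, univalent functions and
circular symmetrization}, Acta Math. {\bf 133} (1974), 139--169.

[BT]\quad\textsc{A. Baernstein II and B. A. Taylor}: {\it Spherical
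rearrangements, subharmonic functions, and $*$-functions in $n$-space},
Duke Math. J. {\bf 43} (1976), 245--268.

[Di]\quad\textsc{P. H. Diananda}: {\it On non-negative forms in real variables
some or all of which are non-negative}, Proc. Cambridge Philos. Soc. {\bf 58}
(1962), 17--25.

[Dub1]\quad\textsc{V. N. Dubinin}: {\it Quadratic forms involving Green's and
Robin functions}, Sb. Math. {\bf 200} (2009), no.~10, 1439--1452.

[DubPr]\quad\textsc{V. N. Dubinin and E. G. Prilepkina}: {\it Distortion theorems
for functions meromorphic and univalent in an annulus} (Russian), Sibirsk. Mat.
Zh. {\bf 51} (2010), no.~2, 285--302.

[DubV]\quad\textsc{V. N. Dubinin and M. Vuorinen}: {\it Robin functions and
distortion theorems for regular mappings}, Math. Nachr. {\bf 283} (2010), no.~11,
1589--1602; arXiv:math/0702262.

[DS]\quad\textsc{P. Duren and M. Schiffer}: {\it Robin functions and energy
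functionals of multiply connected domains}, Pacific J. Math. {\bf 148} (1991),
251--273.

[HN]\quad\textsc{M. Hall, Jr. and M. Newman}: {\it Copositive and completely
positive quadratic forms}, Proc. Cambridge Philos. Soc. {\bf 59} (1963), 329--339.

[H]\quad\textsc{W. K. Hayman}: {\it Multivalent functions}, 2nd ed., Cambridge
Univ. Press, Cambridge, 1994.

[J]\quad\textsc{J. A. Jenkins}: {\it On two-point distortion theorems for bounded
univalent regular functions}, Kodai Math. J. {\bf 24} (2001), 329--338.

[KrR]\quad\textsc{D. Kraus and O. Roth}: {\it Weighted distortion in conformal
mapping in euclidean, hyperbolic and elliptic geometry}, Ann. Acad. Sci. Fenn.
Math. {\bf 31} (2006), 111--130.

[L]\quad\textsc{K. L\"owner}: {\it Untersuchungen \"uber schlichte konforme
Abbildungen des Einheitskreises. I}, Math. Ann. {\bf 89} (1923), 103--121.

[MaMin]\quad\textsc{W. Ma and D. Minda}: {\it Two-point distortion theorems for
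bounded univalent functions}, Ann. Acad. Sci. Fenn. Math. {\bf 22} (1997),
425--444.

[Neh]\quad\textsc{Z. Nehari}: {\it Some inequalities in the theory of functions},
Trans. Amer. Math. Soc. {\bf 75} (1953), 256--286.

[P]\quad\textsc{Ch. Pommerenke}: {\it Univalent functions}, Vandenhoeck \&
Ruprecht, G\"ottingen, 1975.

[Pr]\quad\textsc{E. G. Prilepkina}: {\it Distortion theorems for univalent
functions in multiply-connected domains} (Russian), Dal'nevost. Mat. Zh. {\bf 9}
(2009), no.~1--2, 140--149.

[Rob]\quad\textsc{R. M. Robinson}: {\it Bounded univalent functions}, Trans. Amer.
Math. Soc. {\bf 52} (1942), 426--449.

[Ro]\quad\textsc{O. Roth}: {\it A distortion theorem for bounded univalent
functions}, Ann. Acad. Sci. Fenn. Math. {\bf 27} (2002), 257--272.

[Sch]\quad\textsc{E. Schippers}: {\it Conformal invariants associated with
quadratic differentials}, arXiv:1608.00790.

\end{document}
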